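# A Fitting lemma for Rota–Baxter operators and a simple proof for the sporadic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardakov and Gubarev described the Rota–Baxter operators on the sporadic simple groups. Their proof uses the classification of all factorizations of these groups and Rowley's theorem on fixed-point-free automorphisms. We give a proof that uses neither. It rests on two short arguments valid for all finite groups, a Fitting lemma and a Frattini argument, and on a hand check of ATLAS data.

## 1. Introduction

All groups are finite. A *Rota–Baxter operator* on a group $G$ is a map $B\colon G\to G$ satisfying
$$B(g)B(h)=B\bigl(gB(g)hB(g)^{-1}\bigr)\qquad(g,h\in G).$$
The notion is due to Guo, Lang and Sheng [GLS]. The operators $g\mapsto e$ and $g\mapsto g^{-1}$ are called *elementary*.

A factorization $G=HK$ into subgroups is *exact* if $H\cap K=1$, and *proper* if $H,K\ne G$. Every exact factorization gives a Rota–Baxter operator $hk\mapsto k^{-1}$ [GLS]. Such operators are called *splitting*.

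We reprove the classification theorem of Bardakov and Gubarev [BG, Theorem 10.4; Theorem 53 in the journal version].

**Main Theorem.** *Let $G$ be a sporadic simple group.*

1. *If $G$ is $M_{11}$, $M_{12}$, $M_{23}$ or $M_{24}$, then every Rota–Baxter operator on $G$ is splitting.*
2. *Otherwise, every Rota–Baxter operator on $G$ is elementary.*

Alongside the theorem, [BG] reproduces Giudici's table of the exact factorizations of the four groups in part 1. We neither use nor rederive that table.

### Previous work

The only earlier proof I know is the one in [BG]. It attaches to $B$ a factorization of $G$ that is in general not exact, and then uses two deep results.

- Rowley's theorem [R] says that a group with a fixed-point-free automorphism is solvable. It depends on the classification of finite simple groups.
- Giudici [Gi] lists all factorizations of the sporadic groups, building on the maximal factorizations of Liebeck, Praeger and Saxl [LPS].

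The list must then be inspected entry by entry. The arXiv version of [BG] treats one non-exact factorization with two non-simple factors, but there are others, such as $M_{11}=M_{10}\cdot(11{:}5)$.

Galt and Gubarev [GG1, GG2] use lists of factorizations in the same way for alternating groups, exceptional groups of Lie type and $\mathrm{PSL}_2(q)$. They find non-splitting operators on some simple groups. They also observe that all known operators on simple groups arise from exact factorizations.

### What is new

The following two results appear to be new. Here $B^n$ is the $n$-th iterate of $B$, and $\ker$ denotes the preimage of $e$.

**Theorem A (splitting criterion).** *Let $r$ and $p$ be primes that divide $|G|$ exactly once, with Sylow subgroups $R$ and $P$. Suppose that all elements of order $r$ are conjugate, and that $|N_G(R):R|$ is coprime to $|N_G(P)|$. Then every Rota–Baxter operator on $G$ is splitting.*

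**Theorem B (Fitting lemma).** *Let $B$ be a Rota–Baxter operator on $G$, and choose $n\ge1$ with $B^{2n}=B^n$. Then $G=(\ker B^n)\,B^n(G)$ is an exact factorization.*

Such an $n$ exists because the iterates of $B$ form a finite semigroup.

Theorem A gives part 1 from two normalizer orders per group (§3). Theorem B reduces part 2 to the statement that the other 22 groups have no proper exact factorization (§4). Non-exact factorizations never have to be examined.

That last statement is known [Gi]. Any proof of part 2 must establish it, because it is the special case of splitting operators. We prove it by hand in §5, so that no classification of factorizations is used anywhere.

Besides textbook group theory, the only inputs are standard tables:

- orders, outer automorphism groups, conjugacy classes, centralizers and one character of $HS$, from the ATLAS [A];
- for §5 only, lists of maximal subgroups from [A], as updated in [W] and, for the Monster, in [DLP, DLPP].

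The lists of maximal subgroups are substantial results, but the earlier proof also rests on such data through [LPS] and [Gi]. Each fact is stated where it is used.

## 2. Two homomorphisms

Fix a Rota–Baxter operator $B$ on $G$, and put
$$T(g)=gB(g),\qquad g\circ h=T(g)\,h\,B(g)^{-1}.$$
The next lemma is known [GLS, BG]. We include its proof.

**Lemma 1.** *$G_1=(G,\circ)$ is a group with identity $e$, and $B,T\colon G_1\to G$ are homomorphisms with $BT=TB$. Moreover, $B$ is a Rota–Baxter operator on $G_1$, and $g\circ B(g)=T(g)$.*

*Proof.* The defining identity says that $B(g\circ h)=B(g)B(h)$. Hence
$$T(g\circ h)=(g\circ h)B(g)B(h)=T(g)T(h).$$
Since $g=T(g)B(g)^{-1}$, the map $g\mapsto(T(g),B(g))$ is injective. It identifies $G_1$ with a multiplicatively closed subset of $G\times G$, hence with a subgroup. The identity $(e,e)$ corresponds to $g=e$.

The equality $g\circ B(g)=T(g)$ is immediate. Applying $B$ to it gives $BT(g)=B(g)B^2(g)=TB(g)$. Finally, writing $\bar x$ for the inverse of $x$ in $G_1$,
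$$B\bigl(g\circ B(g)\circ h\circ\overline{B(g)}\bigr)=B(g)B^2(g)B(h)B^2(g)^{-1}=B(g)\circ B(h).\qquad\blacksquare$$

## 3. The four Mathieu groups

*Proof of Theorem A.* The normal subgroups $H=\ker B$ and $K=\ker T$ of $G_1$ meet trivially. The map $T$ fixes each element of $H$, and $B$ inverts each element of $K$. So $H$ and $K$ are also subgroups of $G$, with $H\trianglelefteq T(G)$ and $K\trianglelefteq B(G)$. Put
$$d=\frac{|G|}{|H||K|}=|T(G):H|=|B(G):K|.$$

Suppose that a prime $q$ divides $|G|$ exactly once and does not divide $d$. Then $H$ or $K$ contains a Sylow $q$-subgroup $S$ of $G$. The Frattini argument in $T(G)$ or $B(G)$ gives
$$d\ \text{ divides }\ |N_G(S):S|.\tag{$*$}$$

Take an element $g$ of order $r$ in $G_1$. If $T(g)$ and $B(g)$ both had order $r$, they would be conjugate, say $T(g)x=xB(g)$. This says that $g\circ x=x$, which is impossible. So $g$ lies in $H$ or $K$, and therefore $r\nmid d$.

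By $(*)$, $d$ divides $|N_G(R):R|$, so $d$ is coprime to $|N_G(P)|$. In particular $p\nmid d$. By $(*)$ again, $d$ divides $|N_G(P)|$. Hence $d=1$.

Thus $G=HK$ is exact, and $B(hk)=B(h\circ k)=B(k)=k^{-1}$ for $h\in H$ and $k\in K$. ∎

*Proof of part 1.* Each of the four groups has order divisible by $5$ exactly once, and has a single class of elements of order $5$. Apply Theorem A with $r=5$ and the following data.

| | $M_{11}$ | $M_{12}$ | $M_{23}$ | $M_{24}$ |
|---|---|---|---|---|
| $\lvert N_G(R):R\rvert$ | 4 | 8 | 12 | 48 |
| $p$ | 11 | 11 | 23 | 23 |
| $\lvert N_G(P)\rvert$ | 55 | 55 | 253 | 253 |

This proves part 1. ∎

## 4. The other 22 groups

*Proof of Theorem B.* Iterating Lemma 1 gives groups $G=G_0,G_1,G_2,\dots$ on the same set and with the same identity. Since $g\circ B(g)=T(g)$, the map $T$ is the same at every stage. Thus $B$ and $T$ are homomorphisms $G_{i+1}\to G_i$, and $B^n,T^n\colon G_n\to G$ are homomorphisms.

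So $U=\ker B^n$ is a subgroup of $G_n$, the image $V=B^n(G)$ is a subgroup of $G$, and $|U||V|=|G|$. As $B^n$ is the identity on $V$, we have $U\cap V=1$. It remains to show that $U$ is a subgroup of $G$.

Since $T$ commutes with $B$, we have $T(U)\subseteq U$. Suppose that $u\in U$ and $T(u)=e$. Then each $x=B^i(u)$ satisfies $T(x)=e$, that is, $B(x)=x^{-1}$. Hence $e=B^n(u)=u^{\pm1}$.

Therefore $T$, and hence $T^n$, maps $U\setminus\{e\}$ into itself. The homomorphism $T^n\colon G_n\to G$ is thus injective on $U$. It follows that $U=T^n(U)$, which is a subgroup of $G$. ∎

**Corollary 2.** *Let $G$ be a simple group with no proper exact factorization and no fixed-point-free automorphism. Then every Rota–Baxter operator on $G$ is elementary.*

*Proof.* In the notation above, either $G=V=B^n(G)$ or $G=U=T^n(U)$. So $B$ or $T$ is an isomorphism $G_1\to G$. Hence $G_1$ is simple, and each of $B,T$ is trivial or bijective.

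If both were bijective, then $B(g)\mapsto T(g)=gB(g)$ would be a fixed-point-free automorphism of $G$. So one of them is trivial, which means that $B$ is elementary. ∎

*Proof of part 2.* By Proposition 3 below, $G$ has no proper exact factorization. By Corollary 2, it suffices to exclude a fixed-point-free automorphism $\varphi$.

Such a $\varphi$ has $|G|$ conjugates under $G=\mathrm{Inn}(G)$, so they fill the coset $G\varphi$. Since $|\mathrm{Out}(G)|\le2$, this coset contains all odd powers of $\varphi$, and one of these has $2$-power order. Hence $\varphi$ has $2$-power order. As $|G|$ is even, $\varphi$ has an even number of fixed points, a contradiction. ∎

**Remark.** Corollary 2 and Rowley's theorem give a general statement, not needed here: *a nonabelian finite simple group has a non-elementary Rota–Baxter operator if and only if it has a proper exact factorization.*

## 5. Exact factorizations: the check against the ATLAS

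**Proposition 3.** *No sporadic simple group other than $M_{11}$, $M_{12}$, $M_{23}$ and $M_{24}$ has a proper exact factorization.*

*Proof.* Suppose that $G=HK$ is one. Each factor acts regularly on the cosets of the other. This has three standard consequences, which also hold with $H$ and $K$ interchanged.

- **(a)** We have $|K|=|G:H|$. So if $H\le X\le G$, then $|G:X|$ divides $|K|$.
- **(b)** No nonidentity element of $H$ is conjugate to an element of $K$.
- **(c)** A nontrivial Sylow $2$-subgroup of $K$ is not cyclic. Otherwise a generator would be an odd permutation of the cosets of $H$, although $G$ is simple.

The table gives a prime $p$ and all maximal subgroups $X$ of order divisible by $p$. It then gives a common divisor $m$ of their indices, and all maximal subgroups $Y$ of order divisible by $m$. The notation is that of the ATLAS.

| $G$ | $p$ | $X$ | $m$ | $Y$ |
|---|---|---|---|---|
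| $J_1$ | 19 | $19{:}6$ | $7\cdot11$ | none |
| $J_3$ | 19 | $L_2(19)$ | $3^3\cdot17$ | none |
| $J_4$ | 43 | $43{:}14$ | $29\cdot37$ | none |
| $McL$ | 11 | $M_{22}$, $M_{11}$ | $3^4\cdot5^2$ | none |
| $O'N$ | 31 | $L_2(31)$ | $7^2\cdot11$ | none |
| $Co_2$ | 23 | $M_{23}$ | $2^{11}\cdot5^2$ | none |
| $HN$ | 19 | $U_3(8){:}3$ | $5^4\cdot11$ | none |
| $Ly$ | 67 | $67{:}22$ | $31\cdot37$ | none |
| $Th$ | 31 | $2^5.L_5(2)$, $31{:}15$ | $13\cdot19$ | none |
| $Fi_{23}$ | 23 | $2^{11}.M_{23}$, $L_2(23)$ | $13\cdot17$ | none |
| $Fi_{24}'$ | 29 | $29{:}14$ | $7^2\cdot23$ | none |
| $\mathbb B$ | 47 | $47{:}23$ | $17\cdot31$ | none |
| $\mathbb M$ | 71 | $L_2(71)$ | $47\cdot59$ | none |
| $M_{22}$ | 11 | $L_2(11)$ | $6$ | (not needed) |
| $Ru$ | 29 | $L_2(29)$ | $2^{12}\cdot3^2\cdot5^2\cdot13$ | ${}^2F_4(2)$ |
| $He$ | 17 | $S_4(4){:}2$ | $2\cdot3\cdot7^3$ | $7^2{:}SL_2(7)$, $7^{1+2}{:}(S_3\times3)$ |
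| $Co_3$ | 23 | $M_{23}$ | $3^4\cdot5^2$ | $McL{:}2$ |
| $Fi_{22}$ | 11 | $2.U_6(2)$, $2^{10}{:}M_{22}$, $M_{12}$ | $5\cdot13$ | $O_7(3)$, ${}^2F_4(2)'$ |
| $Suz$ | 11 | $U_5(2)$, $3^5{:}M_{11}$, $M_{12}{:}2$ | $5\cdot7\cdot13$ | $G_2(4)$ |
| $Co_1$ | 23 | $Co_2$, $Co_3$, $2^{11}{:}M_{24}$ | $5\cdot7\cdot13$ | $3.Suz{:}2$, $(A_4\times G_2(4)){:}2$ |
| $J_2$ | 7 | $U_3(3)$, $L_3(2){:}2$ | $100$ | $A_5\times D_{10}$, $5^2{:}D_{12}$ |
| $HS$ | 11 | $M_{22}$, $M_{11}$ | $100$ | $U_3(5){:}2$, $5{:}4\times A_5$ |

Name the factors so that $p$ divides $|H|$. Then $H$ lies in some $X$. By (a), $m$ divides $|K|$, so $K$ lies in some $Y$. This disposes of the first thirteen rows. We take the other nine in turn.

**$M_{22}$.** There is one class of involutions and one class of elements of order $3$. By (b), $|H|$ is coprime to $6$, so it divides $55$. But no maximal subgroup has index dividing $55$.

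**$Ru$.** Here $|G:X|=m$ and $|Y|=3m$. So either $H$ has index $3$ in $L_2(29)$, or $K$ has index $3$ in ${}^2F_4(2)$. Neither group has a subgroup of index $3$.

**$He$.** By (c), $2m$ divides $|K|$. So $K$ has index at most $4$ in the perfect group $7^2{:}SL_2(7)$ of order $8m$, and hence equals it. Since $|G:X|=m$, the subgroup $H$ has index $8$ in $S_4(4){:}2$. This is impossible, because $S_4(4)$ is simple of order divisible by $17$.

**$Co_3$.** The row for $McL$ shows that $K\ge McL$. So $|H|$ is $276$ or $552$. But a proper subgroup of $M_{23}$ of order divisible by $23$ lies in $23{:}11$.

**$Fi_{22}$.** There is one class of elements of order $5$, so $5\nmid|H|$ by (b). Hence $25$ divides $|K|$, and $K\le{}^2F_4(2)'$. By (a), $3^6\cdot11$ divides $|H|$, so $H\le 2.U_6(2)$. The maximal subgroups of $U_6(2)$ of order divisible by $11$ are $U_5(2)$ and $M_{22}$, and neither has order divisible by $3^6$. So $H$ maps onto $U_6(2)$, contradicting $5\nmid|H|$.

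**$Suz$.** The maximal subgroups of $G_2(4)$ of order divisible by $13$ are $U_3(4){:}2$ and $L_2(13)$, and neither has order divisible by $m$. So $K=G_2(4)$ and $|H|=2\cdot3^4\cdot11$. By Sylow's theorem, $H$ has a normal subgroup of order $11$, and hence an element of order $33$. But $Suz$ has no such element.

**$Co_1$.** A subgroup of index at most $2$ in $K$ projects to a subgroup of $Suz$ or $G_2(4)$ of order divisible by $5\cdot7\cdot13$. As in the previous case, this image is $Suz$ or $G_2(4)$. So the $5$-part of $|K|$ is $5^2$. The $5$-part of $|G|$ is $5^4$, so that of $|H|$ is also $5^2$.

By the rows for $Co_2$ and $Co_3$, either $H$ is one of these two groups, or $H$ lies in $M_{23}$ or $2^{11}{:}M_{24}$. The $5$-part of $|H|$ is then $5^3$ or at most $5$, a contradiction.

**$J_2$.** Since $|K|\le600$, we have $|H|\ge1008$. So $H$ has index at most $6$ in the simple group $U_3(3)$, whose order is divisible by $7$. Thus $H=U_3(3)$ and $|K|=100$. Then $K$ normalizes a Sylow $5$-subgroup $S$ of $G$. As $|N_G(S)|=300$, it contains a Sylow $2$-subgroup of $N_G(S)$.

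Let $t\in H$ be an involution. Its centralizer has order $1920$ or $240$, so $t$ commutes with an element $x$ of order $5$. Now $C_G(x)$ is $5\times A_5$ or $5\times D_{10}$. In these groups every involution normalizes a subgroup of order $25$. So $t$ is conjugate into $N_G(S)$, and hence into $K$. This contradicts (b).

**$HS$.** Both groups $Y$ have index divisible by $176$, so $176$ divides $|H|$. In $M_{22}$ and $M_{11}$, every maximal subgroup of order divisible by $11$ is $L_2(11)$, of order $660$. Hence $H$ is $M_{22}$ or $M_{11}$.

If $H=M_{11}$, then $|K|=5600$, and $K$ has index $45$ in $U_3(5){:}2$. This is impossible, because $U_3(5)$ has no proper subgroup of index less than $50$.

So $H=M_{22}$, and $K$ is regular on $100$ points. By (c), $K$ has no element of order $4$, and $HS$ has none of order $25$. As the Sylow $5$-subgroup of $K$ is normal, $K$ has $24$ elements of order $5$ and $75$ elements of order $2$ or $10$. The latter lie in classes $2B$ and $10B$, because $2A$-involutions fix $20$ points and $10A$-elements power to $2A$.

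The irreducible character $\chi$ of degree $22$ takes the value $-2$ on $2B$ and $10B$, and values at most $2$ on elements of order $5$. Therefore
$$100\,\langle\chi|_K,1_K\rangle\le22+24\cdot2-75\cdot2<0,$$
a contradiction. ∎

## Sources of the ideas

Theorem B is modelled on Fitting's lemma for endomorphisms. The tower $G_0,G_1,\dots$ has a Lie algebra precedent in [BuG]. The fixed-point-free automorphism in Corollary 2 is taken from [BG]. The pair $(T,B)$ is a fixed-point-free pair of homomorphisms in the sense of [BC]. Locating the factors by large primes, as in §5, is the standard method of [LPS].
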